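\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}{Definition}[section]
\newcommand{\bs}{\backslash}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Xs}{\mathcal{X}^*}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\expo}{\mathbf{e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\SL}{\mathrm{SL}_2}

\begin{document}
\title{Singular Moduli of Shimura Curves from Three Elliptic Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
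\maketitle

\begin{abstract}
Errthum proved that the coordinate maps of the Shimura curves $\Xs_6$ and $\Xs_{10}$ are Borcherds forms, and used this to compute norms of singular moduli. We give a short proof of his theorem, with the same input forms and the same constants. It needs no count of optimal embeddings, no matrix coefficients of the Weil representation, no integer programming, and no separate study of the weight or the character. The same argument gives a closed formula for the norms at every discriminant, from which the $23$ values conjectured by Elkies can be checked by hand.
\end{abstract}

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norms of the values of the $j$-function at complex multiplication (CM) points. Like the $j$-line, the Shimura curves $\Xs_6$ and $\Xs_{10}$ have genus $0$ and carry CM points. They have no cusps, however, so their coordinates $t_6$ and $t_{10}$ cannot be computed from a $\q$-expansion. Elkies \cite{Elk} determined the coordinates of about half of their rational CM points and found the rest numerically.

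The remaining values were established by Errthum \cite{Err}. His main theorem is that
\begin{equation}\label{main}
t_6=c_6\Psi(F_{f_6}),\qquad t_{10}=c_{10}\Psi(F_{f_{10}}),\qquad |c_6|=6^6,\quad |c_{10}|=2^{-2}.
\end{equation}
Here $f_6=-6\q^{-3}+4\q^{-1}+O(\q)$ and $f_{10}=3\q^{-3}-2\q^{-2}+O(\q)$ are explicit forms of weight $\frac12$, $F_f$ is the vector-valued form induced from $f$, and $\Psi$ is the Borcherds lift. (We normalize $\Psi$ as in \cite{BorGrass,Yang,GY}. The same function is written $\Psi^2$ in \cite{Err}.) Schofer's formula \cite{JS} then gives the norms of singular moduli, after a new lattice decomposition and a new set of Whittaker polynomials for each discriminant.

The proof in \cite{Err} counts orbits of lattice vectors by class numbers, proves that $F_f$ is invariant by computing in the Weil representation, and finds $f_D$ by solving systems of integer inequalities. Y.~Yang \cite{Yang} added an argument that the character of $\Psi$ is trivial. Guo and Yang \cite{GY} extended the method to many other curves, keeping both the invariance theorem and the integer programming.

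In this paper we follow Errthum's plan of comparing divisors, but remove these steps. Every lattice vector that matters yields an elliptic element, so no orbits have to be counted. The invariance of $F_f$ is formal, and the input forms are polynomials in one $\eta$-quotient with theta functions as coefficients. Compactness of the curve then settles the weight, the character and the identity together. This is done in Sections \ref{curves} through \ref{input}.

For the constants and the norms we also use Schofer's formula, but with the roles of the points exchanged. Instead of evaluating one Borcherds form at a varying CM cycle, we put the cycle into the divisor of the form and evaluate at three fixed elliptic points. A single local calculation (Section \ref{kappa}) then serves for all discriminants, fundamental or not, and leads to the closed formula of Theorem \ref{norms}.

Class polynomials were first written as Borcherds products in \cite{Bor95}. Schofer \cite{JS} used this idea to recover the Gross--Zagier formula, and Ye \cite{Ye} obtained similar formulas for Fricke groups. Our local calculation is of the kind made in \cite{KRY,KY}. On Shimura curves, related formulas have been obtained from integral models \cite{KR,Phi}. A formula for cross-ratios conjectured in \cite{GD} was proved $p$-adically by Daas \cite{Daas} and with Green's functions by Crabit Nicolau \cite{CN}. It concerns coprime fundamental discriminants in which both primes of $D$ are inert, which excludes the zero of $t_6$ and the pole of $t_{10}$.

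No result of \cite{Err} is used. Beyond textbook facts, we quote Elkies' list of elliptic points, which defines $t_D$, and general results on theta lifts and Eisenstein series. Each is stated where it is needed.

\section{Shimura Curves}\label{curves}

\subsection{Orders and Lattices}

Let $D=2\ell$ with $\ell=3$ or $5$, and put $\ell^*=-3$ or $5$ accordingly. The quaternion algebra of discriminant $D$ is $B=\Q(\alpha,\beta)$ with $\alpha^2=\ell^*$, $\beta^2=2$ and $\alpha\beta=-\beta\alpha$. The order
$$\Oh=\Z[\tfrac{1+\alpha}{2}]+\Z[\tfrac{1+\alpha}{2}]\beta$$
has reduced discriminant $D$, so it is maximal, and every maximal order is conjugate to it. For $p\mid D$, the ring $\Oh_p$ consists of all integral elements of $B_p$. Let $\Gamma^*$ be the group of elements of positive norm that normalize $\Oh$, taken modulo $\Q^\times$. It acts on the upper half-plane $\h$ with compact quotient $\Xs_D$.

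Let $V\subset B$ be the space of elements of trace zero, with $Q(x)=-x^2$ and $(x,x)=2Q(x)$. Let $L=\Oh\cap V$. Writing $(y_1,y_2,y_3)$ for $y_1\alpha+(y_2+y_3\frac{1+\alpha}{2})\beta$ identifies $L$ with $\Z^3$, and
$$Q=\begin{cases}\phantom{-}3y_1^2-2(y_2^2+y_2y_3+y_3^2)& D=6,\\ -5y_1^2-2(y_2^2+y_2y_3-y_3^2)& D=10.\end{cases}$$
Thus $L$ has signature $(1,2)$ and level $4\ell$, and $|L^\vee/L|=8\ell^2$. By the description of $\Oh_p$ for $p\mid D$,
\begin{equation}\label{aniso}
x\in L^\vee\text{ and }Q(x)\in\Z\quad\Longrightarrow\quad x\in L.
\end{equation}

A vector $x\in V(\R)$ with $Q(x)>0$ has one fixed point $z_x\in\h$, which determines $x$ up to a scalar. We identify $z_x$ with the negative plane $x^\perp$. If $x\in V$, the image of $z_x$ in $\Xs_D$ is a CM point. Its field is $\Q(x)$, and its discriminant is that of the order $\Oh\cap\Q(x)$.

\begin{defn}
For an integer $m>0$, let $Z(m)=\sum P/o_P$. Here $P$ runs once over each point of $\Xs_D$ that is the image of some $z_x$ with $x\in L$ and $Q(x)=m$, and $o_P$ is the order of the stabilizer of $z_x$ in $\Gamma^*$.
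\end{defn}
\noindent The pullback of $Z(m)$ to $\h$ therefore has one simple point $z_x$ for each pair $\pm x\in L$ of norm $m$.

\subsection{Elliptic Points}

\begin{prop}[Sections 3.1 and 4.1 of \cite{Elk}]\label{ell}
Both curves have genus $0$. The elliptic points of $\Xs_6$ are three CM points, of orders $4,2,6$, whose fields are $\Q(\sqrt{-m})$ for $m=1,6,3$. Those of $\Xs_{10}$ are four CM points, of orders $3,2,2,2$, with $m=3,5,2,10$.
\end{prop}

On either curve, call the first three points $P_0,P_1,P_\infty$. Write $o_i$ and $m_i$ for the corresponding order and value of $m$. The coordinate $t_D$ is defined by
$$\Div(t_D)=P_0-P_\infty,\qquad t_6(P_1)=1,\qquad t_{10}(P_1)=2.$$
Table \ref{pts} gives a vector $x_i\in L$ of norm $m_i$. Its last four columns are not needed before Section \ref{kappa}.

\begin{table}[ht]
\caption{The three base points}\label{pts}
$$\begin{array}{cc|ccc|cccc}
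\hline
D&i&o_i&m_i&x_i&d&\text{basis of }L\cap x_i^\perp&-Q\text{ in this basis}&b\\ \hline\hline
6&0&4&1&(1,1,0)&-4&(1,1,1),\ (1,2,-1)&3(X^2+Y^2)&1\\
6&1&2&6&(2,1,1)&-24&(0,1,-1),\ (1,1,1)&2X^2+3Y^2&3/2\\
6&\infty&6&3&(1,0,0)&-3&(0,1,0),\ (0,0,1)&2(X^2+XY+Y^2)&3\\ \hline
10&0&3&3&(1,0,2)&-3&(0,2,1),\ (-2,1,-2)&10(X^2+XY+Y^2)&1/3\\
10&1&2&5&(1,-1,2)&-20&(0,1,0),\ (1,0,1)&2X^2+2XY+3Y^2&5\\
10&\infty&2&2&(0,0,1)&-8&(1,0,0),\ (0,2,1)&5(X^2+2Y^2)&1/2\\ \hline
\end{array}$$
\end{table}

\begin{lemma}\label{single}
$Z(m_i)=P_i/o_i$ for $i=0,1,\infty$.
\end{lemma}
\begin{proof}
Let $x\in L$ have norm $m_i$; such vectors exist by the table. Put $\gamma=1+x$ if $m_i$ is $1$ or $3$, and $\gamma=x$ otherwise. Only primes of $D$ divide the norm of $\gamma$. So $\gamma$ is a unit of $\Oh_p$ for $p\nmid D$, while for $p\mid D$ all of $B_p^\times$ normalizes $\Oh_p$. Hence $\gamma$ is a nontrivial element of $\Gamma^*$ fixing $z_x$. The only elliptic point with field $\Q(\sqrt{-m_i})$ is $P_i$.
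\end{proof}

\section{Borcherds Forms}\label{bor}

\subsection{The Theta Lift}

Put $\expo(x)=e^{2\pi ix}$, $\q=\expo(\tau)$ and $\theta=\sum_{n\in\Z}\q^{n^2}$. Let $\M$ be the group of holomorphic functions on $\h$ that transform like $\theta$ under $\Gamma_0(4\ell)$, are holomorphic at all cusps other than $\infty$, and have an expansion
$$f=\sum_{m>0}a_m\q^{-m}+O(1)$$
with finitely many nonzero $a_m$, all in $\Z$. For $f\in\M$, set $Z(f)=\sum a_mZ(m)$.

The Weil representation $\rho$ of the metaplectic group $\widetilde{\SL}(\Z)$ on $\C[L^\vee/L]$ is given by
$$\rho(T)e_\lambda=\expo(-Q(\lambda))e_\lambda,\qquad \rho(S)e_\lambda=\frac{\expo(-1/8)}{\sqrt{|L^\vee/L|}}\sum_{\lambda'}\expo((\lambda,\lambda'))e_{\lambda'}.$$
Since $L$ has level $4\ell$ and $2|L^\vee/L|$ is a square, $\widetilde{\Gamma_0}(4\ell)$ acts on $e_0$ by the multiplier of $\theta$ \cite[Theorem 5.4]{BorRef}. Hence, as in \cite{Bar}, the sum
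$$F_f=\sum_{\gamma\in\widetilde{\Gamma_0}(4\ell)\bs\widetilde{\SL}(\Z)}(f|_{1/2}\gamma)\,\rho(\gamma^{-1})e_0=\sum_\lambda F_\lambda e_\lambda,\qquad F_\lambda=\sum_n c_\lambda(n)\q^n,$$
is a weakly holomorphic form of weight $\frac12$ and type $\rho$. Only the trivial coset contributes a pole, so the principal part of $F_f$ is $\sum a_m\q^{-m}e_0$. Every isometry of $L^\vee/L$ commutes with $\rho$ and fixes $e_0$, and therefore fixes $F_f$.

For $z\in\h$, let $x_z$ be the projection of $x$ to the plane $z$. Write $\tau=u+iv$, and let $\mathcal F_Y$ be the standard fundamental domain of $\SL(\Z)$ cut off at $v=Y$. The theta lift $\Phi(z,f)$ is the constant term at $s=0$ of the continuation of
$$\lim_{Y\to\infty}\int_{\mathcal F_Y}\sum_{x\in L^\vee}F_{x+L}(\tau)\,\expo(Q(x)\tau)\,e^{4\pi vQ(x_z)}\,v^{-s-1}\,du\,dv.$$
It is $\Gamma^*$-invariant because $F_f$ is. Put $I(y)=\int_1^\infty e^{-yv}\,dv/v$ for $y>0$. Put $I(0)=0$, the constant term of $\int_1^\infty v^{-s-1}dv$. Call $z_x$ singular if $x\in L$, $Q(x)>0$ and $a_{Q(x)}\neq0$. The general properties of the lift specialize as follows.

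\begin{theorem}[Section 6 and Theorem 13.3 of \cite{BorGrass}; Section 4 of \cite{BY}]\label{lift}
The value $\Phi(z,f)$ is finite for every $z\in\h$.
\begin{enumerate}
\item[1)] For each $z_0\in\h$, the function $\Phi(z,f)-\sum_{x\in L,\ z_x=z_0}a_{Q(x)}I(4\pi|Q(x_z)|)$ is smooth near $z_0$.
\item[2)] Off the singular points, the hyperbolic Laplacian of $\Phi$ is a fixed nonzero constant times $c_0(0)$.
\item[3)] If all $c_\lambda(0)$ vanish, then $\Phi=-4\log|\Psi(F_f)|$ off the singular points, where $\Psi(F_f)$ is meromorphic on $\h$.
\end{enumerate}
\end{theorem}
\noindent The function $\Psi(F_f)$ is the Borcherds form. It is defined up to a constant of absolute value $1$.

\subsection{Functions with a Given Divisor}

\begin{prop}\label{key}
Let $f\in\M$, and let $\varphi$ be a meromorphic function on $\Xs_D$ with divisor $Z(f)$. Then all $c_\lambda(0)$ vanish, and $\varphi$ is a nonzero constant times $\Psi(F_f)$.
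\end{prop}
\begin{proof}
The function $I(y)+\log y$ extends smoothly across $y=0$. Also, $|Q(x_z)|=Q(x)\sinh^2\operatorname{dist}(z,z_x)$ is $|z-z_x|^2$ times a smooth positive function. So each pair $\pm x$ gives $\Phi$ the singularity $-4a_{Q(x)}\log|z-z_x|$. It follows that $\Phi+4\log|\varphi|$ extends to a smooth $\Gamma^*$-invariant function on $\h$ with constant Laplacian.

The integral of a Laplacian over the compact quotient is zero. Hence $c_0(0)=0$, and the function is harmonic and so constant. For $\lambda\ne0$, the exponents of $F_\lambda$ lie in $-Q(\lambda)+\Z$, so $c_\lambda(0)=0$ by (\ref{aniso}). Now $\varphi/\Psi(F_f)$ is meromorphic of constant absolute value, and is therefore constant.
\end{proof}

\section{Input Forms}\label{input}

\subsection{One Dedekind-$\eta$ Quotient}

Let $\eta_k(\tau)=\eta(k\tau)$. We recall the criterion of Newman and Ligozat \cite[Theorems 1.64 and 1.65]{Ono}. A product $\prod_{k\mid N}\eta_k^{n_k}$ of weight $0$ is a modular function for $\Gamma_0(N)$ if $\sum kn_k$ and $\sum (N/k)n_k$ are divisible by $24$ and $\prod k^{n_k}$ is a rational square. The order of any such product at a cusp of denominator $c\mid N$ is a positive multiple of $\sum\gcd(c,k)^2n_k/k$.

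We have $\theta=\eta_2^5/\eta_1^2\eta_4^2$. Define
$$r=\frac{\eta_4^2\,\eta_{2\ell}}{\eta_2\,\eta_{4\ell}^2}=\q^{(1-\ell)/4}\bigl(1+\q^2+O(\q^6)\bigr).$$
The function $r^2$ is also used in \cite{GY} to raise the order of a pole.

\begin{lemma}\label{forms}
For $k\ge0$, the form $\theta r^{2k}$ lies in $\M$. If $\ell=5$, so does $\theta(5\tau)r^{2k+1}$. Consequently every finite sum $\sum_{m>0}a_m\q^{-m}$ with $a_m\in\Z$ is the principal part of an element of $\M$.
\end{lemma}
\begin{proof}
Take $N=4\ell$. For $r^2$, the three quantities in the criterion are $12(1-\ell)$, $0$ and $\ell^{-2}$. For $r\,\theta(5\tau)/\theta(\tau)$ with $\ell=5$, they are $-24$, $0$ and $1$. So the listed forms transform like $\theta$. The sum giving the order of $r$ is $0$ if $4\nmid c$ and $6-6/\ell$ if $c=4$, so the only pole is at $\infty$. Finally, the listed forms have integer coefficients, and their leading terms are $1,\q^{-1},\q^{-2},\dots$.
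\end{proof}

\subsection{The Coordinate Maps}

\begin{theorem}\label{Main}
The forms
\begin{align*}
f_6&=\theta(\tau)\,(-6r^6+12r^4+16r^2-8)=-6\q^{-3}+4\q^{-1}+O(\q)&&(\ell=3),\\
f_{10}&=\theta(5\tau)\,(3r^3-5r)+\theta(\tau)\,(4-2r^2)=3\q^{-3}-2\q^{-2}+O(\q)&&(\ell=5)
\end{align*}
lie in $\M$, and $t_D=c_D\Psi(F_{f_D})$ for a nonzero constant $c_D$.
\end{theorem}
\begin{proof}
They lie in $\M$ by Lemma \ref{forms}, and the expansions follow from that of $r$. By Lemma \ref{single}, each of $Z(f_6)=4Z(1)-6Z(3)$ and $Z(f_{10})=3Z(3)-2Z(2)$ equals $P_0-P_\infty$. Apply Proposition \ref{key}.
\end{proof}

These are Errthum's input forms. The four terms of $f_{10}$ are exactly his four $\eta$-products. The three that make up his $f_6$ are $\theta$, $\theta(r^2+3)$ and $\theta r^2(r^2+1)(r^2-3)$. Indeed, by the criterion their quotients by $\theta$ are functions on $X_0(12)$ with no pole but $\infty$, hence polynomials in $r^2$, which can be read off from the $\q$-expansions.

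\section{Calculating the Values at $P_0$, $P_1$, $P_\infty$}\label{kappa}

Fix a row of Table \ref{pts} and put $x=x_i$, $U=V\cap x^\perp$ and $L_-=L\cap U$. The field $\Q(x)$ has discriminant $d$. Let $R$ be its ring of integers, $w=|R^\times|$, and $\chi=\left(\frac d\cdot\right)$. Its class number $h_d$ is $1$ or $2$ according as $d$ has one or two prime factors. Let $A$ be the product of the primes that divide $D$ but not $d$; these are inert. By the table, $-Q$ on $L_-$ is $A$ times a primitive form of discriminant $d$.

Write $y=y_++y_-$ according to $V=\Q x\oplus U$. In each row $(x,L)=2g\Z$ with $g=\gcd(m_i,\ell)$. Thus $y\mapsto k=(x,y)/2g$ identifies $L/L_-$ with $\Z$, and
\begin{equation}\label{proj}
y_+=\frac{kg}{m_i}\,x,\qquad Q(y_+)=bk^2,\qquad b=\frac{g^2}{m_i}.
\end{equation}
The denominator $m_i/g$ is $1$, $2$ or $3$, and it divides $d$.

For a rational number $n>0$, let $\Diff(n)$ be the set of primes $p$ such that $U_p$ does not represent $n$. Since the elements of $U$ anticommute with $x$, these are the primes at which the algebras $\left(\frac{d,-n}{\Q}\right)$ and $B$ differ. The first is definite and the second is not, so $|\Diff(n)|$ is odd.

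\begin{defn}\label{J}
Let $\sigma(n)$ be the product of $\ord_p(n)+1$ over the primes with $\chi(p)=1$, halved if $\ord_3(n)=-1$. Put
$$\delta_p=\begin{cases}\ord_p(d)&p\mid d,\\ 2/(p+1)&p\mid A,\\ 1&\text{otherwise},\end{cases}\qquad
\Lambda(n)=\begin{cases}\sigma(n)\,(\ord_p(n)+\delta_p)\log p&\Diff(n)=\{p\},\\ 0&|\Diff(n)|>1.\end{cases}$$
For an integer $m>0$, let $j=\sqrt{m/m_i}$ if this is an integer and $j=1$ otherwise, and define
$$J_i(m)=j\,\exp\Bigl(\frac w4\sum_{k\in\Z,\ bk^2<m}\Lambda(m-bk^2)\Bigr).$$
\end{defn}

Let $E(\tau,s)=\sum_{\gamma\in\Gamma_\infty\bs\SL(\Z)}(v^{s/2}e_0)|_1\gamma$ be the Eisenstein series of weight $1$ attached to $L_-$. It vanishes at $s=0$. For $\mu\in L_-^\vee/L_-$ and positive $n\in Q(\mu)+\Z$, let $\kappa_\mu(n)$ be the coefficient of $\q^ne_\mu$ in its derivative at $s=0$. The standard Fourier expansion (\cite[Section 3]{BK}, \cite{KY}) gives
\begin{equation}\label{fourier}
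\kappa_\mu(n)=\frac{-2\pi}{\sqrt{|L_-^\vee/L_-|}}\,\frac{\partial}{\partial s}\Bigl\{\prod_pW_p\Bigr\}_{s=0},\qquad W_p=(1-X)\sum_{k\ge0}\omega_kX^k,\quad X=p^{-s}.
\end{equation}
Here the product is continued analytically from large $s$, and
$$\omega_k=p^k\operatorname{vol}\{y\in\mu+L_{-,p}\mid Q(y)\in n+p^k\Z_p\},\qquad \operatorname{vol}(L_{-,p})=1.$$

\begin{lemma}\label{local}
Let $y\in L$, $m\in\Z$, $\mu=y_-$ and $n=m-Q(y_+)>0$. Then $\kappa_\mu(n)=-w\Lambda(n)$.
\end{lemma}
\begin{proof}
Fix $p$ and put $\nu=\ord_p(n)$. Identify $L_{-,p}$ with $R_p$ so that $Q$ is a unit multiple of $A$ times the norm. By (\ref{proj}), either $\mu\in R_p$ and $\nu\ge0$, or else $p=m_i/g$ and $\nu=-1$. Put $S_\nu=\sum_{k=0}^{\nu}(\chi(p)X)^k$, with $S_{-1}=0$.

Suppose $p\nmid Ad$. For $p\nmid a$, the mean of $\expo(aQ/p^k)$ over $R/p^kR$ is the normalized Gauss sum $(\chi(p)/p)^k$. So $\omega_k-\omega_{k-1}$ is $(\chi(p)/p)^k$ times the Ramanujan sum $\sum_{a\in(\Z/p^k\Z)^\times}\expo(-an/p^k)$. Summing over $k$ gives
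$$W_p=(1-\chi(p)X/p)\,W_p^*,\qquad W_p^*=S_\nu.$$

Suppose $p\mid A$. For $k\ge1$, the number $\omega_k$ is $p$ times the number $\omega_{k-1}$ attached to $Q/p$ and $n/p$. The previous calculation gives $W_p=1-X+X(p+X)S_{\nu-1}$, that is,
$$W_p=p\,(1-\chi(p)X/p)\,W_p^*,\qquad W_p^*=\frac{1-X}{p+X}+XS_{\nu-1}.$$

Suppose $p\mid d$, and let $\varpi$ be a uniformizer of $R_p$. Let $\epsilon$ be $1$ on the nonzero values of $Q$ on $U_p$, and $-1$ on the rest of $\Q_p^\times$. Up to sign, $\epsilon$ is a character of conductor $p^{\delta_p}$. The sets $\varpi^kR_p^\times$ and $p^k\Z_p^\times$ have equal volume, and $Q$ spreads the first evenly over half of the second. So the values of $Q$ have density $1+\epsilon$. If $\nu\ge0$ or $p=2$, the coset $\mu+R_p$ is $R_p$ or $\varpi^{-1}R_p^\times$, and is the full preimage of $n+\Z_p$. Then $\omega_k$ is the mean of $1+\epsilon$ on $n+p^k\Z_p$. This mean is $1+\epsilon(n)$ for $k\ge\nu+\delta_p$ and $1$ for smaller $k$, so
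$$W_p=W_p^*=1+\epsilon(n)X^{\nu+\delta_p}.$$
If $p=3$ and $\nu=-1$, the preimage is the disjoint union of $\pm(\mu+R_p)$. Then $W_p=W_p^*$ is half of this expression, which accounts for the halving in $\sigma(n)$.

Altogether $\prod W_p=A\,L(s+1,\chi)^{-1}\prod W_p^*$. Since $|L_-^\vee/L_-|=A^2|d|$ and $L(1,\chi)=2\pi h_d/(w\sqrt{|d|})$, formula (\ref{fourier}) becomes
$$\kappa_\mu(n)=-\frac{w}{h_d}\,\frac{\partial}{\partial s}\Bigl\{\prod_pW_p^*\Bigr\}_{s=0}.$$
In each case $W_p^*$ vanishes at $s=0$ exactly when $p\in\Diff(n)$. So the derivative is zero unless $\Diff(n)$ is a single prime $p$. In that case $W_p^*$ has derivative $(\nu+\delta_p)\log p$ if $p\mid d$, and half of that if $p\nmid d$. The product of the other factors is $h_d\,\sigma(n)$ or $2h_d\,\sigma(n)$, respectively.
\end{proof}

The lift extends to pairs $(z,\xi)$, with $\xi$ a finite idele of $B$, by conjugating $L$ and its cosets by $\xi$. The CM cycle $Z(U)$ consists of the classes of the pairs $(z_x,\xi)$ with $\xi$ a finite idele of $\Q(x)$. For our forms, Schofer's formula reads as follows.

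\begin{theorem}[Theorem 1.1 of \cite{JS}]\label{schofer}
Let $f\in\M$ and suppose that all $c_\lambda(0)$ vanish. Whether or not $z_x$ is singular, the mean of $\Phi$ over $Z(U)$ is
$$\sum_{m>0}a_m\sum_{y\in L/L_-}\kappa_{y_-}(m-Q(y_+)).$$
Here $\kappa_\mu(n)=0$ for $n<0$, and the $\kappa_\mu(0)$ are constants independent of $f$.
\end{theorem}

\begin{prop}\label{value}
Let $f\in\M$. If $Z(f)$ is a principal divisor in which $P_i$ has coefficient zero, then
$$|\Psi(F_f)(P_i)|=\prod_mJ_i(m)^{a_m}.$$
\end{prop}
\begin{proof}
By Proposition \ref{key}, Theorem \ref{schofer} applies. By strong approximation, each finite idele of $\Q(x)$ is $\xi=\gamma\xi_0$ with $\gamma\in B^\times$ and $\xi_0\in\widehat\Oh^\times$. As $\xi_0$ fixes $F_f$, the lift at $(z_x,\xi)$ equals $\Phi(z_{x'},f)$, where $x'=\gamma^{-1}x\gamma=\xi_0x\xi_0^{-1}\in L$. By Lemma \ref{single}, $z_{x'}$ lies over $P_i$. So the mean is simply $\Phi(z_x,f)$.

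The vectors of $L\cap\Q x$ are the integer multiples of $x$, so the hypothesis on $P_i$ says that $\sum_{j\ge1}a_{j^2m_i}=0$. By (\ref{proj}), the terms with $m=Q(y_+)$ are those with $y_+=\pm jx$ and $y_-\in L_-$. They therefore cancel. The remaining terms are given by Lemma \ref{local}. Finally, part 1) of Theorem \ref{lift} shows that
$$-4\log|\Psi(F_f)(P_i)|-\Phi(z_x,f)=\lim_{\varepsilon\to0^+}2\sum_ja_{j^2m_i}I(j^2\varepsilon)=-4\sum_ja_{j^2m_i}\log j.$$
This supplies the factor $j$ in Definition \ref{J}.
\end{proof}

\section{Norms and Examples}

\subsection{The Constants}

The following values come straight from Definition \ref{J}. Each involves at most four values of $\Lambda$.
\begin{equation}\label{small}
\begin{array}{c|ccccc}
D&J_1(m_0)&J_1(m_\infty)&J_0(m_1)&J_\infty(m_1)&J_\infty(m_0)\\ \hline
6&2^{3/2}&12&216&108&2\\
10&4&2^{3/2}&50&2^{3/2}5^2&4\cdot5^{2/3}
\end{array}
\end{equation}
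For instance, when $D=6$ and $i=1$, we have $\Diff(3)=\{3\}$ and $\Diff(3/2)=\{2\}$. So $\log J_1(3)=\frac12(\Lambda(3)+2\Lambda(3/2))=\frac12(2\log3+4\log2)$.

\begin{cor}
$|c_6|=6^6$ and $|c_{10}|=2^{-2}$.
\end{cor}
\begin{proof}
By Proposition \ref{value}, $|\Psi(F_{f_D})(P_1)|$ is $J_1(1)^4/J_1(3)^6=6^{-6}$ for $D=6$, and $J_1(3)^3/J_1(2)^2=8$ for $D=10$. Compare with $t_6(P_1)=1$ and $t_{10}(P_1)=2$.
\end{proof}
\noindent This completes the proof of (\ref{main}).

\subsection{The Norm Formula}

\begin{theorem}\label{norms}
Let $Z=\sum a_mZ(m)=\sum n_PP$, with $a_m\in\Z$, be a divisor of degree $h$ in which $P_0$, $P_1$ and $P_\infty$ have coefficient zero. Put $J_i=\prod_mJ_i(m)^{a_m}$. Then
\begin{align*}
\prod_P|t_6(P)|^{n_P}&=4^{-h}\frac{J_0}{J_\infty},&\prod_P|1-t_6(P)|^{n_P}&=4^{-h}\frac{J_1}{J_\infty},\\
\prod_P|t_{10}(P)|^{n_P}&=4^{h}\frac{J_0}{J_\infty},&\prod_P|2-t_{10}(P)|^{n_P}&=50^{h}\frac{J_1}{J_\infty}.
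\end{align*}
\end{theorem}
\begin{proof}
After replacing $Z$ by a multiple, we may assume that all $n_P$ are integers. Write $t=t_D$ and let $\{i,i'\}=\{0,1\}$. The function
$$\varphi=\prod_P\Bigl(\frac{t-t(P)}{t-t(P_{i'})}\Bigr)^{n_P}$$
has divisor $Z-h\,o_{i'}Z(m_{i'})$ and takes the value $1$ at $P_\infty$. By Lemma \ref{forms} and Proposition \ref{key}, it is a constant times a Borcherds form. Computing $|\varphi(P_i)/\varphi(P_\infty)|$ by Proposition \ref{value} gives
$$\prod_P|t(P_i)-t(P)|^{n_P}=C^h\frac{J_i}{J_\infty},\qquad C=t(P_1)\Bigl(\frac{J_\infty(m_{i'})}{J_i(m_{i'})}\Bigr)^{o_{i'}}.$$
By (\ref{small}), the four values of $C$ are $\frac14$, $\frac14$, $4$ and $50$.
\end{proof}

The theorem covers every discriminant $\Delta$ other than those of the three base points. Suppose the order of discriminant $\Delta$ has conductor $c$ in $\Q(\sqrt{-m})$, with $m$ squarefree. The conductor of a CM point is prime to $D$, because $\Oh_p$ contains all integral elements for $p\mid D$. An order of odd conductor $c'$ contains $c\sqrt{-m}$ exactly when $c'\mid c$. So, by M\"obius inversion, the points of discriminant $\Delta$, weighted by $1/o_P$, form the divisor
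$$Z=\sum_{c'\mid c}\mu(c/c')\,Z(c'^2m),$$
where $\mu$ now denotes the M\"obius function. For fundamental $\Delta$ this is just $Z(m)$. If the points are not elliptic, Eichler's formula gives their number $h$ as $\frac14\prod_{p\mid D}\bigl(1-(\frac\Delta p)\bigr)$ times the class number of $\Delta$.

\subsection{$D=6$}

Take $\Delta=-163$, so that $h=1$. The nonzero terms of $J_0(163)$ and $J_\infty(163)$ are
$$\begin{array}{c|ccccccc}
n=163-k^2&162&159&147&138&114&82&42\\ \hline
e^{\Lambda(n)}&3^{9/2}&2^4&2^2&23^2&19^2&3&7^2
\end{array}$$
$$\begin{array}{c|cccccc}
n=163-3k^2&163&160&151&136&88&16\\ \hline
e^{\Lambda(n)}&2^{4/3}&5^2&2^{4/3}&17^2&11^2&2^{14/3}
\end{array}$$
Each term with $k\neq0$ occurs twice, and the exponents $w/4$ are $1$ and $\frac32$. Hence the CM point $\Po_{-163}$ has
$$|t_6(\Po_{-163})|=\frac14\cdot\frac{2^{12}3^{11}7^419^423^4}{2^{20}5^611^617^6}=\frac{3^{11}7^419^423^4}{2^{10}5^611^617^6}.$$

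For the non-fundamental discriminant $-147$, take $Z=Z(147)-Z(3)$. Then $h=1$, $J_0=2^{12}3^611^423^4$ and $J_\infty=2^{20}3^95^67$, so
$$|t_6(\Po_{-147})|=\frac{11^423^4}{2^{10}3^35^67}.$$
For $\Delta=-996$ we have $h=3$, $J_0(249)=2^{34}3^{18}7^{12}71^483^2$ and $J_\infty(249)=2^{12}3^{18}17^629^641^6$. The norm has absolute value $2^{16}7^{12}71^483^2/(17^629^641^6)$, as found in \cite{Err}.

\subsection{$D=10$}

Take $\Delta=-68$, so that $h=2$. Here $J_0(17)=2^45^7$, $J_1(17)=2^817$ and $J_\infty(17)=2^65^6$. The norms of $t_{10}$ and $2-t_{10}$ therefore have absolute values $2^25$ and $2^417/5^2$, again as in \cite{Err}.

\section{Tables}

Tables \ref{T6} and \ref{T10} treat the rational CM points whose coordinates were left conjectural in \cite{Elk}. In every row $\Delta$ is fundamental and $h=1$. Theorem \ref{norms} gives the distances from the rational number $t_D(\Po_\Delta)$ to both $0$ and $t_D(P_1)$, so it determines the sign as well. The signs for $D=6$ agree with those in \cite{Yang}. Some of them differ from those printed in the arXiv version of \cite{Err}.

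\begin{table}[ht]
\caption{$D=6$, where $t_6(\Po_\Delta)=\pm J_0/(4J_\infty)$}\label{T6}
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
\Delta&J_0&J_1&J_\infty&\text{Sign}\\ \hline
-67&2^{12}3^77^411^4&2^{12}13^243^261^267&2^{26}5^6&-\\
-123&2^{12}3^67^419^4&2^{12}3^{10}13^223^241&2^{20}3^65^6&+\\
-148&2^83^77^411^4&2^613^237^147^271^2&2^45^617^6&+\\
-163&2^{12}3^{11}7^419^423^4&2^{12}13^267^2109^2139^2157^2163&2^{20}5^611^617^6&-\\
-228&2^{12}3^67^419^2&2^63^613^217^237^2&2^43^{12}5^6&-\\
-232&2^63^77^411^419^4&2^913^217^241^289^2113^2&2^45^623^629^3&-\\
-267&2^{12}3^67^431^443^4&2^{12}3^{12}13^217^219^271^289&2^{26}3^65^611^6&+\\
-372&2^83^67^419^431^2&2^63^613^223^237^261^2&2^43^95^611^6&+\\
-408&2^63^67^411^431^4&2^{12}3^613^219^243^267^2&2^43^{12}5^617^3&+\\
-708&2^{14}3^67^411^447^459^2&2^63^{10}13^219^223^237^241^2109^2&2^43^65^617^629^6&+\\ \hline
\end{array}$$
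\end{table}

\begin{table}[ht]
\caption{$D=10$, where $t_{10}(\Po_\Delta)=\pm 4J_0/J_\infty$}\label{T10}
$$\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|c|c|c|c|}
\hline
\Delta&J_0&J_1&J_\infty&\text{Sign}\\ \hline
-43&2^{10}3^35^2&2^619^2&2^65^47^2&+\\
-52&2^23^35^2&2^513&2^35^4&-\\
-67&2^{10}3^35^5&2^611^231^2&2^65^27^213^2&-\\
-88&2^23^35^5&2^311^117^2&2^55^27^2&+\\
-115&2^{13}3^35^4&2^65^411^2&2^65^413^223&+\\
-148&2^23^35^211^3&2^717^237&2^35^47^213^2&+\\
-163&2^{13}3^35^511^3&2^619^259^279^2&2^65^27^213^229^231^2&-\\
-232&2^23^35^211^317^3&2^313^219^253^2&2^65^47^223^2&+\\
-235&2^{10}3^35^417^3&2^65^411^219^2&2^65^47^237^247&+\\
-280&2^23^35^411^3&2^35^513^2&2^55^47^123^2&+\\
-340&2^23^35^423^3&2^55^413^217&2^35^47^229^2&+\\
-520&2^23^35^429^3&2^35^611^217^2&2^75^47^213^147^2&+\\
-760&2^23^35^417^347^3&2^35^411^213^219^137^2&2^45^47^231^271^2&+\\ \hline
\end{array}$$
\end{table}

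\clearpage
\end{document}
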